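\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{Continuous models for Borel actions of Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Becker and Kechris that every
\emph{Borel} action of a Polish group on a standard Borel space becomes
\emph{continuous} in a suitable compatible Polish topology. We map the space
equivariantly into a compact space of sequences of Lipschitz functions. For an
auxiliary Polish topology, the map is a homeomorphism on a $G_\delta$ set
containing almost all translates of every point, and this forces its whole
range to be $G_\delta$. The proof uses no games, no theorem on open images, and
no induction on Borel rank. It also yields a compact universal action and the
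theorem on refining the topology of a continuous action.
\end{abstract}

\maketitle

Throughout, $G$ is a \emph{Polish group}, i.e., a topological group whose
topology is separable and completely metrizable. A \emph{Borel $G$-space} is a
standard Borel space $X$ with an action $(g,x)\mapsto g\cdot x$ that is a Borel
map $G\times X\to X$. A \emph{Polish $G$-space} is a Polish space with a jointly
continuous action. A map $\pi$ between $G$-spaces is \emph{equivariant} if
$\pi(g\cdot x)=g\cdot\pi(x)$, and an equivariant Borel bijection is a
\emph{Borel isomorphism}. (Its inverse is automatically Borel \cite[15.2]{K}.)
We write $\forall^*g$ for ``for comeager many $g\in G$''. Answering questions of
Ramsay and Miller, Becker and Kechris \cite{BK1,BK2} showed that the two kinds
of $G$-space are the same up to Borel isomorphism. Other proofs are due to
Hjorth \cite{H1} and Chen \cite{C1}; see also \cite{G,Ho} for expositions.

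The aim of this note is to give a simpler proof. Its point is that an embedding
of the kind used to construct universal actions already has $G_\delta$ range,
provided that the sets defining it are chosen with a little care. So it is
never necessary to verify completeness of a new topology, or to improve the
embedding afterwards.

There are three sections. The first states the theorem and its companion on
refining topologies, and reviews the known proofs. The second introduces the
compact $G$-space in which we work, states the embedding theorem, and explains
what is taken from earlier papers. The third contains complete proofs.

\section{Making Borel actions continuous}

\begin{theorem}[Becker--Kechris]\label{main}
For every Polish group $G$, every Borel $G$-space is Borel isomorphic to a
Polish $G$-space.
\end{theorem}

This is Theorem 1.1 of \cite{BK1}. For $B\subseteq X$ and open $V\subseteq G$,
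the \emph{Vaught transform} $B^{\Delta V}$ consists of those $x$ for which
$\{g\in V:g\cdot x\in B\}$ is nonmeager \cite{V}. The original proof
\cite[\S5.2]{BK2} topologizes $X$ by the transforms of the members of a suitable
countable algebra. It then shows in turn that the action is continuous, that the
topology is $T_1$, that it is regular, and that the second player wins the
strong Choquet game. The theorems of Urysohn and Choquet finish the argument.
Chen \cite{C1} replaces the game by a Baire category generalization of
Sierpi\'nski's theorem on open images. This produces a quasi-Polish topology,
and regularity is arranged by a further argument.

The proof closest to ours is Hjorth's \cite{H1}. To reach Theorem \ref{main} by
his method, one first embeds $X$ as an invariant Borel subset of a Polish
$G$-space \cite[2.6.6]{BK2}. Next one shows, using Lipschitz functions on $G$,
that the topology of a Polish $G$-space can be refined to make the transforms of
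closed sets open. Finally one iterates this by transfinite induction on Borel
rank, using identities for iterated transforms, until the image of $X$ is open.
Our proof ends with the embedding. It does not give the bounds on Borel rank in
\cite{H1}, or the extensions to groupoids in \cite{C1}.

With one extra coordinate, the same argument proves the following result from
\cite[\S5.1]{BK2}, which contains Theorem 1.2 of \cite{BK1}.

\begin{theorem}[Becker--Kechris]\label{refine}
Let $X$ be a Polish $G$-space and $\mathcal B$ a countable family of Borel
subsets of $X$. There is a finer Polish topology on $X$, with the same Borel
sets, in which the action is continuous and $B^{\Delta V}$ is open for all
$B\in\mathcal B$ and all open $V\subseteq G$. In particular, any invariant Borel
set can be made clopen.
\end{theorem}

\section{A compact universal space}

By the Birkhoff--Kakutani theorem \cite[9.1]{K}, $G$ has a compatible
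right-invariant metric $d\le1$, which need not be complete. As in \cite{H1}, let
\[
L=\{f\colon G\to[0,1]\ :\ |f(h)-f(h')|\le d(h,h')\text{ for all }h,h'\in G\},
\]
with the topology of pointwise convergence. It is closed in $[0,1]^G$, hence
compact. Restriction to a countable dense set $Q\subseteq G$ is a continuous
injection of $L$ into $[0,1]^Q$, hence a topological embedding. So $L$ is
compact metrizable, and a map into $L$ is Borel if its evaluation at each
$h\in G$ is Borel.

Since $d$ is right-invariant, $(g\cdot f)(h)=f(hg)$ defines an action of $G$ on
$L$. It is continuous, because $g_n\to g$ and $f_n\to f$ imply
\[
|f_n(hg_n)-f(hg)|\le d(hg_n,hg)+|f_n(hg)-f(hg)|\to0 .
\]
Thus $L^{\N}$, with the coordinatewise action, is a compact Polish $G$-space.

\begin{theorem}\label{embed}
For every Borel $G$-space $X$ there is an equivariant Borel injection
$\pi\colon X\to L^{\N}$ whose range is $G_\delta$.
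\end{theorem}

An invariant $G_\delta$ subset of a Polish $G$-space is itself a Polish
$G$-space, so this implies Theorem \ref{main}. It also shows that $L^{\N}$ is a
universal Borel $G$-space, which gives Theorem 2.1 of \cite{BK1}. The statement
is not new: Kechris proved it for Polish $G$-spaces (see \cite[\S3]{H1}), and
the general case then follows from Theorem \ref{main}. Here we prove it directly.

The coordinates of $\pi$ come from the next lemma. It says that, up to a meager
error along each orbit, every Borel set is an equivariant preimage of the open
set
\[
O=\{f\in L:f(1)>0\}.
\]

\begin{lemma}\label{code}
Let $X$ be a Borel $G$-space and $A\subseteq X$ a Borel set. There is an
equivariant Borel map $\pi_A\colon X\to L$ such that, for every $x\in X$,
\[
\forall^*g\ \bigl(g\cdot x\in A\iff\pi_A(g\cdot x)\in O\bigr).
\]
\end{lemma}

Most ingredients of the proof are borrowed. The map $\pi_A$ combines the coding
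of points by closed subsets of $G$ in \cite[\S4]{BK1} with the distance
functions of \cite[1.16]{H1}. The closing-off in Step 1 below is the analog of
the choice of a countable algebra in \cite{BK1}, and the computation in Step 4
is Vaught's \cite{V}. Passing to a set that is comeager along orbits is also a
familiar device; see, e.g., \cite{H2,C2}. What we have not found elsewhere is
Step 2, and its use to show that the range of the embedding is $G_\delta$.

\section{Proofs}

Besides the Baire category theorem, we use four textbook facts. None of them
concerns group actions.

\begin{enumerate}
\item[(F1)] A subspace of a Polish space is Polish iff it is $G_\delta$
\cite[3.11]{K}.

\item[(F2)] Countably many Borel subsets of a Polish space can be made open in a
finer Polish topology with the same Borel sets. The union of an increasing
sequence of Polish topologies with the same Borel sets generates a Polish
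topology, again with the same Borel sets \cite[13.1, 13.3]{K}.

\item[(F3)] Let $S$ be a Borel subset of a Polish space, and let $U(S)$ be the
union of all open $V$ such that $V\setminus S$ is meager. Then
$S\mathbin{\triangle}U(S)$ is meager \cite[8.29]{K}.

\item[(F4)] Let $X$ be standard Borel, $Z$ Polish, $P\subseteq X\times Z$ Borel,
and $V\subseteq Z$ open. Then the set of $x$ for which $\{z:(x,z)\in P\}$ is
comeager in $V$ is Borel \cite[16.1]{K}.
\end{enumerate}

\begin{proof}[For Lemma \ref{code}]
Put $S_x=\{g:g\cdot x\in A\}$, a Borel subset of $G$, and define
\[
\pi_A(x)(h)=d\bigl(h,\,G\setminus U(S_x)\bigr),
\]
where $d(h,\emptyset)=1$. Then $\pi_A(x)\in L$. We have
$S_{g\cdot x}=S_xg^{-1}$, hence $U(S_{g\cdot x})=U(S_x)g^{-1}$, and right
invariance of $d$ gives $\pi_A(g\cdot x)(h)=\pi_A(x)(hg)$. So $\pi_A$ is
equivariant.

For $0<r\le1$, we have $\pi_A(x)(h)\ge r$ iff the open ball of radius $r$ about
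$h$ is contained in $U(S_x)$, iff $S_x$ is comeager in that ball. So $\pi_A$ is
Borel by (F4).

Finally, since $U(S_x)$ is open,
\[
\pi_A(g\cdot x)\in O\iff\pi_A(x)(g)>0\iff g\in U(S_x),
\]
while $g\cdot x\in A$ iff $g\in S_x$. By (F3), these conditions agree for
comeager many $g$.
\end{proof}

\begin{proof}[For Theorems \ref{embed} and \ref{main}]
\emph{Step 1. The map.} Choose Polish topologies
$\sigma_0\subseteq\sigma_1\subseteq\cdots$ giving the Borel structure of $X$,
and a countable basis $\A_n$ for each $\sigma_n$, so that $\pi_A$ is
$\sigma_{n+1}$-continuous for every $A\in\A_n$. This is possible by (F2): at
each stage we need only make open the preimages of a countable basis of $L$
under countably many Borel maps. By (F2) again, $\bigcup_n\sigma_n$ generates a
Polish topology $\sigma$ giving the Borel structure of $X$. The family
$\bigcup_n\A_n$ is a basis for $\sigma$. List it as $A_0,A_1,\dots$, allowing
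repetitions, and put
\[
\pi(x)=\bigl(\pi_{A_i}(x)\bigr)_{i\in\N}\in L^{\N}.
\]
Then $\pi$ is equivariant and $\sigma$-continuous, hence Borel. (The action need
not be $\sigma$-continuous.)

\smallskip
\emph{Step 2. A set on which $\pi$ is a homeomorphism.} Let
\[
C=\{x\in X:\forall i\ (x\in A_i\iff\pi_{A_i}(x)\in O)\},\qquad D=\pi[C].
\]
The complement of $C$ is
$\bigcup_i\bigl(A_i\mathbin{\triangle}\pi_{A_i}^{-1}[O]\bigr)$. Each term is the
symmetric difference of two open sets of the metrizable space $(X,\sigma)$, so
it is a countable union of closed sets. Hence $C$ is $G_\delta$ in $(X,\sigma)$,
and so is Polish in the relative topology by (F1).

For $x\in C$, the point $\pi(x)$ determines which $A_i$ contain $x$. So
$\pi|C$ is injective, and
\[
\pi[A_i\cap C]=\{y\in D:y_i\in O\}
\]
is open in $D$. Therefore $\pi|C$ is a homeomorphism of $C$ onto $D$. Thus $D$
is Polish, and by (F1) it is $G_\delta$ in $L^{\N}$.

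\smallskip
\emph{Step 3. The map is injective.} Lemma \ref{code}, applied to each $A_i$,
gives
\begin{equation}\label{generic}
\forall x\in X\ \forall^*g\ (g\cdot x\in C).
\end{equation}
If $\pi(x)=\pi(x')$, we can therefore choose $g$ with both $g\cdot x$ and
$g\cdot x'$ in $C$. By equivariance these two points have the same image, so
they are equal by Step 2. Hence $x=x'$.

\smallskip
\emph{Step 4. The range is $G_\delta$.} For $y\in L^{\N}$ we have
\[
y\in\pi[X]\iff\forall^*g\ (g\cdot y\in D).
\]
Indeed, $\Rightarrow$ follows from \eqref{generic}, and $\Leftarrow$ holds
because $\pi[X]$ is invariant and contains $D$. Write $D=\bigcap_mD_m$ with
$D_m$ open in $L^{\N}$, and let $\{V_k\}$ be a countable basis of nonempty open
sets for $G$. The action on $L^{\N}$ is continuous, so
$\{g:g\cdot y\in D_m\}$ is open. It is therefore comeager iff it meets every
$V_k$. Hence
\[
\pi[X]=\bigcap_{m,k}\ \bigcup_{g\in V_k}g^{-1}\cdot D_m ,
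\]
which is $G_\delta$. This proves Theorem \ref{embed}. By (F1), $\pi[X]$ is a
Polish $G$-space, and $\pi\colon X\to\pi[X]$ is a Borel isomorphism. This proves
Theorem \ref{main}.
\end{proof}

\begin{proof}[For Theorem \ref{refine}]
Let $t$ be the given topology. Using (F2), begin Step 1 with
$\sigma_0\supseteq t$ and $\A_0\supseteq\mathcal B$. Replace $\pi$ by the map
$x\mapsto(x,\pi(x))$ into the Polish $G$-space $(X,t)\times L^{\N}$. This map is
still equivariant and $\sigma$-continuous, and Steps 2--4 apply to it unchanged.
Pulling back the topology of its range, we get a Polish topology $\tau$ on $X$
in which the action and all the maps $\pi_{A_i}$ are continuous. Since
$t\subseteq\tau\subseteq\sigma$, the Borel sets are unchanged.

Let $B\in\mathcal B$. By Lemma \ref{code}, for each $x$ the set
$\{g:g\cdot x\in B\}$ differs by a meager set from the open set
$\{g:\pi_B(x)(g)>0\}$. So for open $V\subseteq G$,
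\[
B^{\Delta V}=\bigcup_{g\in V}\{x:\pi_B(x)(g)>0\},
\]
which is $\tau$-open. An invariant set $B$ equals $B^{\Delta G}$, so the last
assertion follows on taking $\mathcal B=\{B,X\setminus B\}$.
\end{proof}

\end{document}
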